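\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\s}{\mathbf s}
\newcommand{\e}{\mathbf e}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}

\title[The non-matching set of $\beta x+\alpha$]{The non-matching set of $\beta x+\alpha \pmod 1$: the multinacci case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

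\begin{abstract}
Given $\beta>1$, let $A_\beta$ be the set of parameters $\al$ for which the orbits of $0$ and $1$ under $x\mapsto\beta x+\al\pmod 1$ never match. Bruin, Carminati and Kalle [{\em Indag.~Math.} {\bf 28} (2017), 55--73] computed $\dim_H A_\beta$ for quadratic Pisot numbers, stated that it is less than one for the tribonacci number, and left it open for multinacci numbers of higher degree. We prove that $\dim_H A_\beta=1$ for every multinacci number of degree at least three. This answers their question and corrects the tribonacci statement. We also show that (i) for these slopes the local dimension of $A_\beta$ equals one at exactly two parameters; (ii) $\dim_H A_\beta<1$ for all generalised multinacci numbers larger than $2$; and (iii) $\dim_H A_\beta=1$ whenever $\beta\le\sqrt2$, and whenever $\beta<2$ and $\beta-1$ is not an algebraic unit. The parameters responsible for full dimension are located by means of the extended Farey words of Allaart and Kong. Next to them, matching is impossible unless a critical orbit enters a small hole at $0$.
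\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>1$, and for $\al\in\R$ consider the map
\[
T_\al:[0,1)\to[0,1),\qquad x\mapsto \beta x+\al \pmod 1.
\]
We say that $T_\al$ has {\em matching} if $T_\al^n(0^+)=T_\al^n(1^-)$ for some $n\ge1$. In that case the invariant density of $T_\al$ is a step function, whether or not there is a Markov partition. This article is about the size of the {\em non-matching set}
\[
A_\beta:=\{\al\in\R: T_\al \text{ does not have matching}\},
\]
which is periodic with period $1$. Besides its Hausdorff dimension, we study its {\em local dimension}
\[
\Delta_\beta(\al):=\lim_{\eta\searrow0}\dim_H\big(A_\beta\cap(\al-\eta,\al+\eta)\big).
\]

Bruin, Carminati and Kalle \cite{BCK} determined $\dim_HA_\beta$ for every quadratic Pisot number; it is always less than one. They next considered the {\em multinacci numbers}, that is, the case $q=1$ of the {\em generalised multinacci numbers} $\beta\in(q,q+1)$ defined by
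\begin{equation}\label{eq:multinacci}
\beta^d=q(\beta^{d-1}+\dots+\beta+1),\qquad q\ge1,\ d\ge2\ \text{ integers}.
\end{equation}
For $q=1$ and $d=3$ they stated that $0<\dim_HA_\beta<1$. For $q=1$ and $d\ge4$ they left open both the Lebesgue measure and the dimension of $A_\beta$. The measure was later treated by Bruin and Keszthelyi \cite{BK}. Our first result settles the question of dimension.

\begin{theorem}\label{main:multinacci}
Let $\beta$ satisfy \eqref{eq:multinacci} with $d\ge3$.
\begin{enumerate}[{\rm(i)}]
\item If $q=1$, then $\dim_HA_\beta=1$. More precisely, for $\al\in[0,1]$,
\[
\Delta_\beta(\al)=1\qquad\Longleftrightarrow\qquad \al\in\Big\{\frac1\beta,\ 3-\beta-\frac1\beta\Big\}.
\]
\item If $q\ge2$, then $\dim_HA_\beta<1$.
\end{enumerate}
\end{theorem}

Full dimension is not special to multinacci numbers. We give a qualitative statement here, and a precise one in Section \ref{sec:windows}.

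\begin{theorem}\label{main:general}
We have $\dim_HA_\beta=1$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $1<\beta\le\sqrt2$;
\item $1<\beta<2$ and $\beta-1$ is not an algebraic unit.
\end{enumerate}
\end{theorem}

Case (i) includes the plastic number, which is the smallest Pisot number. The arithmetic condition in (ii) cannot be dropped, since $\dim_HA_\beta=0$ for the golden ratio \cite{BCK}. We do not decide whether $\dim_HA_\beta<1$ for every Pisot number outside (i) and (ii).

\begin{remark}
Theorem \ref{main:multinacci} contradicts the bound $\dim_HA_\beta<1$ stated in \cite{BCK} for the tribonacci number. It also shows that this bound holds, for all $d\ge3$, once arbitrarily small neighbourhoods of two parameters are removed. The obstruction at these parameters is a parity condition; see Example \ref{ex:tribonacci}. The numerical estimates $0.66$, $0.76$ and $0.93$ given in \cite{BCK} for the box dimension of $A_\beta$, for the tribonacci, tetrabonacci and plastic numbers, must likewise be replaced by $1$.
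\end{remark}

The idea behind these results comes from Allaart and Kong \cite{AK}. To study the $\beta$-transformation with a hole at $0$ over alphabets with more than two digits, they enlarged the set of Farey words by admitting the single digit $1$ and allowing all digits to be raised by a constant. The map $T_\al$ can have three branches even when $\beta<2$, and we use the same words to label intervals of parameters $\al$, which we call {\em Farey windows}. Just outside a window, a combinatorial quantity is conserved along orbits until they enter a small hole at $0$, and its value can be incompatible with matching. The two parameters in Theorem \ref{main:multinacci} (i) are the endpoints of the window of the extra word $1$.

\subsection{Related literature}

For maps with two branches, the windows of the classical Farey words are the non-transitive parameter regions found by Palmer \cite{Palmer} and Glendinning \cite{Glendinning}. The midpoint of the window of the word $1$ gives the symmetric $\beta$-transformation. For this map, Hejda \cite{Hejda} found the renormalization of Proposition \ref{prop:renorm}, and used congruences modulo $\beta-1$ to describe the multiple tilings associated with multinacci numbers; see also Kalle and Steiner \cite{KS} and Rao, Wen and Yang \cite{RWY}. Our obstruction is a version of this congruence, applied outside the window.

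Expanding maps with a hole at $0$ go back to Urba\'nski \cite{Urbanski}. Kalle, Kong, Langeveld and Li \cite{KKLL} showed for $\beta\le2$, and Allaart and Kong \cite{AK} for all $\beta$, that the set of $t$ whose $T_0$-orbit avoids $[0,t)$ has full dimension. Lemma \ref{lem:hole} is an analogue for two orbits at once.

Coding the distance between the critical orbits by binary words, and examining orbits near a fixed point, are ideas used in \cite{BCK,BK}. We combine them with a monotonicity argument in Section \ref{sec:multinacci}. For the relation between matching and shifts of finite type, see Sun, Li and Ding \cite{SLD}. Finally, the non-matching set of the $\al$-continued fraction maps has full dimension too, by a theorem of Carminati and Tiozzo \cite{CT}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces convenient coordinates and the extended Farey words. In Section \ref{sec:windows} we define the Farey windows and state Theorem \ref{thm:endpoints}, which contains Theorem \ref{main:general}. It is proved in Section \ref{sec:proof-endpoints}. Section \ref{sec:multinacci} studies pairs of orbits for the slopes \eqref{eq:multinacci}, and Section \ref{sec:proof-multinacci} completes the proof of Theorem \ref{main:multinacci}.

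\section{Preliminaries}\label{sec:prelim}

\subsection{Moving the discontinuity}

Let $\T:=\R/\Z$. For $c\in\R$ and $x\in\T$, let $\langle x\rangle_c$ be the representative of $x$ in $[c,c+1)$, and define
\[
S_c:\T\to\T,\qquad x\mapsto\beta\langle x\rangle_c\pmod 1.
\]
We call $c$ the {\em cut} of $S_c$. The rotation $x\mapsto x+c$ conjugates $T_\al$ to $S_c$ when
\[
\al=(\beta-1)c,
\]
and we always relate $\al$ and $c$ in this way. In these coordinates, changing the parameter only moves the cut:
\begin{equation}\label{eq:same}
S_c=S_{c'}\ \text{ outside the arc } [c,c'),\qquad c<c'<c+1.
\end{equation}
The two critical orbits are
\[
u_n(c):=S_c^{n-1}(\beta c),\qquad v_n(c):=S_c^{n-1}(\beta c+\beta),\qquad n\ge1.
\]
Both points lie in $\beta^nc+\Z[\beta]$, so they can hit the cut only if $c$ belongs to the countable set $\Q(\beta)$. Therefore $A_\beta\setminus\Q(\beta)=(\beta-1)\cN_\beta$, where
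\[
\cN_\beta:=\{c\in\R\setminus\Q(\beta): u_n(c)\ne v_n(c)\ \forall n\ge1\}.
\]
Away from the cut, the reflection $x\mapsto-x$ conjugates $S_c$ to $S_{-c-1}$ and interchanges the two critical orbits. Hence
\begin{equation}\label{eq:symmetry}
\Delta_\beta(\al)=\Delta_\beta(\al+1)=\Delta_\beta(1-\beta-\al).
\end{equation}

\subsection{Extended Farey words}

For coprime positive integers $r$ and $k$, let
\[
\s=s_1\dots s_k,\qquad s_j:=\lfloor jr/k\rfloor-\lfloor (j-1)r/k\rfloor .
\]
For $r<k$ these are the Farey words $01,001,011,\dots$. The pair $r=k=1$ gives the word $1$, and replacing $r$ by $r+k$ raises each digit by one. Together these words form the {\em extended Farey set} $\cF_e$ of \cite{AK}. As in that paper, $\LL(\s)$ is the lexicographically largest cyclic permutation of $\s$, a superscript $+$ or $-$ changes the last digit of a word by $\pm1$, and $(w_1w_2\dots)_\beta:=\sum_{j\ge1}w_j\beta^{-j}$.

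With $\s\in\cF_e$ we associate the real numbers
\begin{equation}\label{eq:z}
z_i:=\Big(1-\frac1\beta\Big)\sum_{j=0}^\infty\Big\lfloor\frac{i+jr}{k}\Big\rfloor\beta^{-j},\qquad i\in\Z,
\end{equation}
and we put $\gamma:=z_0-z_{-1}$.

\begin{lemma}\label{lem:z}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The sequence $(z_i)$ is strictly increasing, and $z_r-z_{r-1}=\beta^{1-k}\gamma$.
\item $z_{i+k}=z_i+1$ for all $i$, and $\beta z_i=z_{i+r}$ for $0\le i<k$.
\item $z_0=(\s^\infty)_\beta$ and $z_{k-1}=(\LL(\s)^\infty)_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $z_i-z_{i-1}$ equals $(1-1/\beta)\sum\beta^{-j}$, summed over the $j\ge0$ with $k\mid i+jr$. These $j$ form one residue class modulo $k$, namely $0$ for $i=0$ and $k-1$ for $i=r$. This proves (i). Part (ii) follows from \eqref{eq:z}, because the term $j=0$ vanishes for $0\le i<k$.

For such $i$, summation by parts shows that $z_i=(w_1w_2\dots)_\beta$, where $w_1+\dots+w_j=\lfloor(i+jr)/k\rfloor$. These $k$ sequences are the shifts of $\s^\infty$, and $i=0$ gives $\s^\infty$ itself. Their partial sums are non-decreasing in $i$, so $i=k-1$ gives the largest one. This proves (iii).
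\end{proof}

By (ii), the points $z_0,\dots,z_{k-1}$ form a periodic orbit of $S_c$ whenever $z_{-1}<c<z_0$.

\section{The Farey windows}\label{sec:windows}

Let $\s\in\cF_e$ have length $k$ and digit sum $r$. Define
\[
c_-^\s:=(\s^-\LL(\s)^\infty)_\beta,\qquad c_+^\s:=(\LL(\s)^+\s^\infty)_\beta-1,\qquad \al_\pm^\s:=(\beta-1)c_\pm^\s .
\]
In \cite{AK}, the same two sequences give the critical value on a basic interval and the right endpoint of a Farey interval. We drop the superscript $\s$ when it is clear. Lemma \ref{lem:z} (iii) gives
\begin{equation}\label{eq:ends}
c_-=z_0-\beta^{-k}\gamma,\qquad c_+=z_{-1}+\beta^{-k}\gamma,
\end{equation}
and then (i) and (ii) give
\begin{equation}\label{eq:images}
\beta c_-=z_{r-1},\qquad \beta(c_++1)=z_{r+k}.
\end{equation}
By \eqref{eq:ends}, both $c_-$ and $c_+$ lie in $(z_{-1},z_0)$, and $c_-\le c_+$ if and only if $\beta^k\le2$. In that case we call
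\[
J^\s:=[\al_-^\s,\al_+^\s]
\]
the {\em Farey window} of $\s$. For $\s=1$ we have $z_0=1/(\beta-1)$ and $\gamma=1$, so
\begin{equation}\label{eq:J1}
J^1=\Big[\frac1\beta,\ 3-\beta-\frac1\beta\Big].
\end{equation}

Inside a window, the matching problem reduces to one for a map with two branches. The underlying renormalization is known \cite{Glendinning,Hejda,Palmer}; we include the short proof.

\begin{proposition}\label{prop:renorm}
Let $\beta^k<2$, and let $\al\mapsto\hat\al$ be the increasing affine bijection from $J^\s$ onto $[0,2-\beta^k]$. Then for $\al\in J^\s\setminus\Q(\beta)$ we have $\al\in A_\beta$ if and only if $\hat\al\in A_{\beta^k}$.
\end{proposition}

\begin{proof}
For $i\in\Z/k\Z$ let $G_i$ be the arc $(z_{i-1},z_i)$ of $\T$. If $i\ne0$, then $S_c$ maps $G_i$ affinely onto $G_{i+r}$. The cut divides $G_0$ into two parts. Since $c_-<c<c_+$, \eqref{eq:images} shows that both parts are mapped into $G_r$. So $S_c^k$ maps $G_0=(z_{-1},z_0)$ into itself, by
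\[
S_c^k(x)=\begin{cases}z_{-1}+\beta^k(x-z_{-1})&\text{if }x<c,\\ z_0-\beta^k(z_0-x)&\text{if }x\ge c.\end{cases}
\]
In the coordinate $\xi(x):=(x-z_{-1})/((\beta^k-1)\gamma)$ the two branches become $\beta^k\xi$ and $\beta^k\xi-1$. They send the two sides of the cut to $\hat c+1$ and $\hat c$, where $\hat c:=\beta^k\xi(c)-1$.

By \eqref{eq:ends} we have $(\beta^k-1)\hat c=\hat\al\in(0,2-\beta^k)$. Hence on $[\hat c,\hat c+1)$ these two branches form the map $S_{\hat c}$ with slope $\beta^k$. Thus the critical orbits of $S_c$, observed at multiples of $k$, are those of the latter map.
\end{proof}

At the endpoints of a window the situation is very different.

\begin{theorem}\label{thm:endpoints}
Let $\beta>1$, and let $\s\in\cF_e$ be a word of length $k$ with $\beta^k\le2$. If $k=1$, assume that $\beta-1$ is not an algebraic unit. Then
\[
\Delta_\beta(\al_-^\s)=\Delta_\beta(\al_+^\s)=1.
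\]
\end{theorem}

Taking $\s=01$ and $\s=1$ gives the two parts of Theorem \ref{main:general}.

\section{Proof of Theorem \ref{thm:endpoints}}\label{sec:proof-endpoints}

Throughout this section $\beta$ and $\s$ are as in Theorem \ref{thm:endpoints}. For $c$ slightly smaller than $c_-$ we regard the arc $[c,c_-)$ as a hole. For the map $T_\al$ this is the hole $[0,t)$ with $t=c_--c$.

\begin{lemma}\label{lem:obstruction}
Let $c\notin\Q(\beta)$ satisfy $z_{-1}<c<c_-$ and $\beta c\ge z_{r-2}$. If $u_n(c)$ and $v_n(c)$ lie outside the arc $[c,c_-)$ for all $n\ge1$, then $c\in\cN_\beta$.
\end{lemma}

\begin{proof}
Define $\iota:\R\to\Z$ by $\iota(x):=i$ for $z_{i-1}\le x<z_i$. Then $\iota(x+1)=\iota(x)+k$. We claim that
\begin{equation}\label{eq:iota}
\iota(\beta x)=\iota(x)+r\quad\text{for } x\in[c_-,c+1],\qquad\text{whereas}\qquad \iota(\beta c)=\iota(c)+r-1.
\end{equation}
By \eqref{eq:images} and Lemma \ref{lem:z}, multiplication by $\beta$ maps $[c_-,z_0)$ onto $[z_{r-1},z_r)$, and maps $[z_{i-1},z_i)$ onto $[z_{i+r-1},z_{i+r})$ for $0<i<k$. On $[z_{k-1},c+1]$ we have $\iota=k$, and this interval is mapped into $[z_{k+r-1},z_{k+r})$ because $c<c_+$. Finally, $\iota(c)=0$ and $z_{r-2}\le\beta c<z_{r-1}$. This proves \eqref{eq:iota}.

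Put $x_0:=c$ and $y_0:=c+1$, and for $n\ge1$ put $x_n:=\langle u_n(c)\rangle_c$ and $y_n:=\langle v_n(c)\rangle_c$. There are integers $a_n,b_n$ with
\[
x_n=\beta x_{n-1}-a_n,\qquad y_n=\beta y_{n-1}-b_n .
\]
Hence $y_n-x_n=K_n(\beta)$, where
\[
K_n(X):=X^n-\sum_{j=1}^n(b_j-a_j)X^{n-j}.
\]
By hypothesis, all the points $x_n,y_n$ except $x_0$ lie in $[c_-,c+1]$. Since $\iota(y_0)-\iota(x_0)=k$, it follows from \eqref{eq:iota} that
\[
\iota(y_n)-\iota(x_n)=k+1-k\sum_{j=1}^n(b_j-a_j)=1+kK_n(1),\qquad n\ge1.
\]
Suppose that $x_n=y_n$. Then $K_n(\beta)=0$ and $kK_n(1)=-1$. So $k=1$, and $\beta-1$ is a root of the monic integer polynomial $K_n(X+1)$, whose constant term is $-1$. Thus $\beta-1$ is an algebraic unit, contrary to our assumption.
\end{proof}

\begin{example}\label{ex:tribonacci}
Let $\beta$ be the tribonacci number, let $\s=1$, and take $\al$ slightly below $1/\beta$. As long as neither critical orbit has entered the hole, $K_n(1)=-1$ whenever the two orbits are on the same side of the fixed point. But every integer polynomial that vanishes at $\beta$ is a multiple of $X^3-X^2-X-1$, so its value at $1$ is even.
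\end{example}

It remains to find many parameters for which both orbits avoid the hole. By \eqref{eq:same} we can work with the single map $S:=S_{c_-}$. For $\ep>0$ let
\[
I_\ep:=(c_--\beta\ep,\ c_--\ep),\qquad H_\ep:=[c_--\beta\ep,\ c_-]\pmod 1,
\]
and write $f_n(c):=S^{n-1}(\beta c)$ and $g_n(c):=S^{n-1}(\beta c+\beta)$.

\begin{lemma}\label{lem:hole}
Let $E_\ep:=\{c\in I_\ep: f_n(c)\notin H_\ep \text{ and } g_n(c)\notin H_\ep\ \forall n\ge1\}$. Then $\dim_HE_\ep\to1$ as $\ep\searrow0$.
\end{lemma}

\begin{proof}
Call an interval {\em $n$-good} if on it $f_j$ and $g_j$ avoid $H_\ep$ for all $j\le n$. Since $H_\ep$ contains the cut of $S$, the functions $f_j$ and $g_j$ are then affine on this interval, with slope $\beta^j$, for all $j\le n+1$. Fix a large integer $M$. We start with two observations.

(a) {\em For small $\ep$ the interval $I_\ep$ is $M$-good.} Indeed, $\langle f_j(c)\rangle_{c_-}$ is a piecewise increasing affine function of $c$. So for $c$ slightly below $c_-$ it equals $x_j^*-\beta^j(c_--c)$, with a constant $x_j^*\in(c_-,c_-+1]$. For $1\le j\le M$ and $c\in I_\ep$, this number exceeds $c_-$ when $\ep$ is small. It is less than $c_-+1-\beta\ep$ because $c_--c>\ep$. The same argument applies to $g_j$.

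(b) {\em There is $\rho\in(0,1/4)$ such that, for $y\in[c_-,c_-+\rho]$ and $1\le j\le M$, the point $S^j(y)$ is at distance more than $\rho$ from $c_-$ in $\T$.} This holds because $S$ is right-continuous and $S(c_-)=z_{r-1}$ lies on a periodic orbit that misses the cut.

Put $\de:=(\beta-1)\ep/2$. Take $\ep$ so small that (a) holds, $\beta\ep<\rho$ and $\beta^{2M}\de<\rho$. Let $n\ge1$, and let $J$ be an $nM$-good closed interval of length $\de\beta^{-(n-1)M}$. We claim that the set
\begin{equation}\label{eq:bad}
\{c\in J: f_j(c)\in H_\ep\text{ for some } nM<j\le(n+1)M\}
\end{equation}
is a union of at most $M$ intervals, each of length at most $\ep\beta^{-nM}$.

To see this, we go through the values of $j$ in order and keep one interval $J'$ on which $f_j$ is affine, starting with $J'=J$. The arc $f_j(J')$ has length at most $\beta^{2M}\de<\rho$. If it misses $H_\ep$, we keep $J'$. Otherwise $J'$ splits into three possibly empty intervals, mapped to the left of $H_\ep$, into $H_\ep$, and into $(c_-,c_-+\rho]$. The middle one has length at most $\beta^{1-j}\ep\le\ep\beta^{-nM}$. By (b), the right one is disjoint from \eqref{eq:bad}. We continue with the left one. This proves the claim, and the same holds with $g_j$ in place of $f_j$.

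Now choose $\lfloor\beta^M\rfloor$ non-overlapping closed subintervals of $J$ of length $\de\beta^{-nM}$. Each of the at most $2M$ intervals above meets at most $C:=\lceil 2/(\beta-1)\rceil+2$ of them. So at least
\[
N:=\lfloor\beta^M\rfloor-2CM
\]
of these subintervals are $(n+1)M$-good.

Start with a closed interval of length $\de$ in $I_\ep$, and keep $N$ good subintervals of each interval at every stage. This produces a compact subset of $E_\ep$. The measure that gives equal mass to all intervals of a stage gives mass at most $3N^{-n}$ to any interval of length $\de\beta^{-nM}$. By the mass distribution principle,
\[
\dim_HE_\ep\ge\frac{\log(\lfloor\beta^M\rfloor-2CM)}{M\log\beta}.
\]
The right side tends to $1$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoints}]
For $c\in E_\ep$ the arc $[c,c_-)$ is contained in $H_\ep$. So \eqref{eq:same} gives $u_n(c)=f_n(c)$ and $v_n(c)=g_n(c)$ for all $n$. By Lemma \ref{lem:obstruction}, $E_\ep\setminus\Q(\beta)\subseteq\cN_\beta$ for small $\ep$. Hence $\Delta_\beta(\al_-^\s)=1$ by Lemma \ref{lem:hole}.

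For the right endpoint, choose an integer $m$ with $mk>r$. Let $\s'\in\cF_e$ have length $k$ and digit sum $mk-r$. By \eqref{eq:z}, the associated points are $z_i'=m/(\beta-1)-1-z_{-i-1}$. So \eqref{eq:ends} gives $\al_-^{\s'}=m+1-\beta-\al_+^\s$, and \eqref{eq:symmetry} yields $\Delta_\beta(\al_+^\s)=\Delta_\beta(\al_-^{\s'})=1$.
\end{proof}

\section{Pairs of orbits for generalised multinacci slopes}\label{sec:multinacci}

From now on $\beta$ satisfies \eqref{eq:multinacci} with $d\ge3$. Put $\ell_i:=q\beta^{-i}$ for $1\le i\le d$. Then
\begin{equation}\label{eq:ell}
\sum_{i=1}^d\ell_i=1,\qquad \ell_j>\sum_{i=j+1}^d\ell_i\quad(1\le j\le d),\qquad \beta=q+1-\ell_d .
\end{equation}
In this section $T:(0,1]\to(0,1]$ denotes the left-continuous version of $T_\al$.

A {\em state} is a word $\e=e_1\dots e_d\in\{0,1\}^d$. We write $D(\e):=\sum_i e_i\ell_i$, and define
\[
\Theta(x,\e):=(Tx,\ e_2\dots e_d\,\omega),\qquad\text{where}\quad \omega:=\begin{cases}1&\text{if }x+D(\e)>1,\\0&\text{otherwise.}\end{cases}
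\]
The map $\Theta$ describes the joint orbit of $x$ and $y:=x+D(\e)-\omega\in(0,1]$. Indeed, by \eqref{eq:ell},
\begin{equation}\label{eq:register}
Ty-Tx\equiv\beta D(\e)-\omega\beta\equiv D(e_2\dots e_d\,\omega)\pmod 1.
\end{equation}
We say that $(x,\e)$ is {\em absorbed} if its $\Theta$-orbit reaches one of the states $0^d$ and $1^d$. This means that the orbits of $x$ and $y$ merge.

\begin{proposition}\label{prop:absorbed}
Assume that
\begin{equation}\label{eq:range}
q\ge2,\qquad\text{or}\qquad q=1\ \text{ and }\ 2-\beta\le\al<1/\beta .
\end{equation}
Then for every state $\e$, the set of $x$ for which $(x,\e)$ is absorbed is dense in $(0,1]$.
\end{proposition}

We assume \eqref{eq:range} for the rest of this section. Let $p$ be the largest fixed point of $T$. If $q=1$, then $p=(1-\al)/(\beta-1)\in(\ell_1,1]$. If $q\ge2$, then $p>1-1/(\beta-1)\ge1-\ell_1$. In both cases,
\begin{equation}\label{eq:p}
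p>1-\ell_1\ge\ell_2 .
\end{equation}

\begin{lemma}\label{lem:dense}
The iterated preimages of $p$ are dense.
\end{lemma}

\begin{proof}
Let $W\subsetneq\T$ be the interior of the set of points whose orbit never meets $p$. Suppose $W\ne\emptyset$, and let $L$ be the largest length of a component of $W$. An open arc in $W$ that does not contain $0$ is mapped onto an open arc in $W$ that is $\beta$ times as long. So a longest component contains $0$. This point divides it into arcs $(0,u)$ and $(1-v,1)$ with
\[
u+v=L,\qquad \beta u\le L,\qquad \beta v\le L.
\]
This is impossible if $\beta>2$.

Let $q=1$. Then $T(p-\ell_1)=p$, so $u\le p-\ell_1$. Hence $T$ maps $(0,u)$ into $(\al,p)$, which does not contain $0$, and so $\beta^2u\le L$. This gives $1\le\beta^{-1}+\beta^{-2}$, which is false for $d\ge3$.
\end{proof}

Call a state $\e\ne1^d$ {\em neutral} if $p+D(\e')\le1$ for every cyclic permutation $\e'$ of $\e$ that begins with $0$. Put $p^*:=\max\{p,\ell_1\}$.

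\begin{lemma}\label{lem:neutral}
Let $\e$ be neutral and $x\le p^*$. Then $\omega\le e_1$, and the new state $e_2\dots e_d\,\omega$ is neutral.
\end{lemma}

\begin{proof}
Suppose $e_1=0$. Then $p+D(\e)\le1$ by neutrality, and $\ell_1+D(\e)\le1$ by \eqref{eq:ell}. Hence $\omega=0$. So the new state is a cyclic permutation of $\e$, with possibly one digit $1$ changed to $0$.

We must check that such a change preserves neutrality. For cyclic permutations that begin at an old zero, $D$ does not increase. The one that begins at the new zero has a prefix $01^i0$ with $i\ge0$. Before the change, there was a cyclic permutation with prefix $01^{i+1}$, and by \eqref{eq:ell} it has a larger value of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorbed}]
Call $(x,\e)$ {\em trapped} if there is $\eta>0$ such that $(x',\e)$ is not absorbed for any $x'\in(x-\eta,x]$. Since $T$ and $\omega$ are left-continuous in $x$, the map $\Theta$ sends trapped pairs to trapped pairs. Suppose the proposition is false. Then by Lemma \ref{lem:dense} some pair $(p,\e)$ is trapped.

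At $x=p$ we have $\omega\ge e_1$, by \eqref{eq:p}. So along the orbit of $(p,\e)$ the number of ones in the state is non-decreasing, hence eventually constant. From then on $\omega=e_1$ at every step, so the state is neutral. We may therefore choose a neutral state $\e$ such that $(p,\e)$ is trapped and the number of ones in $\e$ is as small as possible. This word is not constant, so it has cyclic permutations beginning with $01$ and with $10$.

We claim that there is a point $x_0$ with
\begin{equation}\label{eq:x0}
0<x_0\le\ell_2,\qquad Tx_0\le p^*,\qquad T^2x_0=p.
\end{equation}

{\em Case 1.} $q=1$. Neutrality, applied to a permutation beginning with $01$, gives $p\le1-\ell_2$. Put $x_0:=p-\ell_1$. Then $0<x_0\le1-\ell_1-\ell_2<\ell_2$ by \eqref{eq:ell}, and $Tx_0=p$.

{\em Case 2.} $q\ge2$. The interval $(0,\ell_1]$ contains $q$ preimages of $p$, spaced $1/\beta$ apart. They divide $\T$ into arcs of lengths $1/\beta$ and $1-(q-1)/\beta$. Both lengths are at most $\ell_1$, because $\beta<q+1\le2q-1$. The image of $(0,\ell_2]$ is a half-open arc of length $\ell_1$, so it contains one of these preimages.

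This proves the claim. Now put $x_{-n}:=p-\beta^{-n}(p-x_0)$ for $n\ge1$. By \eqref{eq:p} these points lie in $(0,p]$, and $Tx_{-n}=x_{-n+1}$. Since $x_{-n}\to p$, the pair $(x_{-n},\e)$ is trapped for all large $n$. Choose such an $n$ for which the $n$-fold cyclic left shift of $\e$ begins with $10$, and follow the orbit of $(x_{-n},\e)$ for $n+2$ steps.

The first coordinate stays in $(0,p^*]$ and ends at $p$. By Lemma \ref{lem:neutral}, the state stays neutral and never gains a one. If no one has been lost on arrival at $x_0$, then the state $\e'$ at that moment begins with $10$. In that case
\[
x_0+D(\e')\le\ell_2+(1-\ell_2)=1,
\]
so a one is lost at the next step. We thus arrive at a trapped pair over $p$ whose state is neutral and has fewer ones than $\e$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main:multinacci}}\label{sec:proof-multinacci}

We first transfer Proposition \ref{prop:absorbed} to the parameter space.

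\begin{proposition}\label{prop:upper}
If $\al_0$ satisfies \eqref{eq:range}, then $\Delta_\beta(\al_0)<1$.
\end{proposition}

\begin{proof}
Let $U$ be a small open interval around $c_0:=\al_0/(\beta-1)$. Call an interval $J\subseteq U$ {\em $n$-regular} if $u_n(c)-\beta^nc$ is constant modulo $1$ on $J$. The {\em size} of such an interval is $\beta^n|J|$. Put $Q:=3$ if $q=1$, and $Q:=4$ if $q\ge2$. In both cases $Q<\beta^2$.

\medskip
{\em Step 1. There is $\de>0$ such that an $n$-regular interval $J$ of size at most $\de$ is, apart from finitely many points of $\Q(\beta)$, a union of at most $Q$ intervals that are $(n+2)$-regular.}

The function $u_n(c)-c$ has slope $\beta^n-1$ on $J$. So if $\de<1$, then $u_n(c)$ hits the cut for at most one $c\in J$, and one step divides $J$ into at most two pieces. If $\beta\de<1$, two steps give at most four pieces.

Suppose $q=1$ and the first step does divide $J$. On the right piece, $u_{n+1}(c)-c$ lies in $[\al,\al+\beta\de]$ modulo $1$. Since $0<\al_0<1$, this arc misses $0$ when $U$ and $\de$ are small. So the right piece is not divided at the second step, and there are at most three pieces.

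\medskip
We fix such a $\de<1$ with $4/\de\in\Z$, and divide $\T$ into open {\em grid arcs} of length $\de/4$.

\medskip
{\em Step 2. After shrinking $U$, there is $\theta\in(0,1)$ such that every grid arc contains an arc $B$ of length $\theta\de$ with $u_n(c)\notin B$ for all $c\in\cN_\beta\cap U$ and $n\ge1$.}

If $(x,\e)$ is absorbed, then so is $(x',\e)$ for $x'$ slightly below $x$, after the same number of steps. Apply Proposition \ref{prop:absorbed} to the $2^d$ states in turn, and pass to the coordinates of $S_{c_0}$. In each grid arc we obtain a closed arc $B$ and an integer $N$ such that
\begin{equation}\label{eq:merge}
S_{c_0}^N(x)=S_{c_0}^N(x+D(\e))\qquad\text{for all $x\in B$ and all states $\e$}.
\end{equation}
Shrinking $B$, we may assume that none of these orbits meets $c_0$ up to time $N$, and that all the arcs $B$ have the same length. By compactness and \eqref{eq:same}, equation \eqref{eq:merge} then holds for $S_c$ whenever $c$ is close to $c_0$.

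By \eqref{eq:ell} we have $v_1(c)=u_1(c)+D(1^{d-1}0)$. So for $c\notin\Q(\beta)$, \eqref{eq:register} shows that each difference $v_n(c)-u_n(c)$ has the form $D(\e)$. Therefore $u_n(c)\in B$ implies matching.

\medskip
{\em Step 3. Covering $\cN_\beta\cap U$.}

For odd $n$ we construct a finite family $\cJ_n$ of $n$-regular intervals covering $\cN_\beta\cap U$, starting with $\cJ_1:=\{U\}$. Put $\kappa:=\theta\de/8$, and give an interval of size $L$ the {\em weight} $L+\kappa$. Let $J\in\cJ_n$ have size $L$.

If $L\le\de$, we replace $J$ by the intervals from Step 1. Since $Q<\beta^2$, their total weight is at most
\[
\beta^2L+Q\kappa\le\frac{\beta^2\de+Q\kappa}{\de+\kappa}\,(L+\kappa).
\]

If $L>\de$, we first divide $J$ into at most $2L/\de$ intervals with sizes in $[\de/2,\de]$. The image of each one under $u_n$ contains a grid arc, and we remove the parameters mapped into the corresponding arc $B$. This leaves at most $4L/\de$ intervals, of total size at most $(1-\theta)L$. We apply Step 1 to each of them. The resulting intervals have total weight at most
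\[
\beta^2(1-\theta)L+\frac{4Q\kappa L}{\de}\le\beta^2\Big(1-\frac\theta2\Big)L.
\]

This defines $\cJ_{n+2}$. The two estimates give a constant $\lambda\in(1,\beta)$ such that the total weight of $\cJ_{n+2}$ is at most $\lambda^2$ times that of $\cJ_n$. An interval of $\cJ_n$ of size $L$ is covered by at most $L+1\le(L+\kappa)/\kappa$ intervals of length $\beta^{-n}$. Hence $\cN_\beta\cap U$ is covered by $O(\lambda^n)$ intervals of that length, and
\[
\dim_H(\cN_\beta\cap U)\le\frac{\log\lambda}{\log\beta}<1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:multinacci} (i)]
The polynomial $P(X)=X^d-X^{d-1}-\dots-X-1$ is irreducible \cite{Brauer}, and $|P(1)|=d-1\ge2$. So $\beta-1$ is not an algebraic unit. By Theorem \ref{thm:endpoints} with $\s=1$, the local dimension equals $1$ at both endpoints of the window \eqref{eq:J1}. In particular, $\dim_HA_\beta=1$.

Modulo $1$, every other parameter lies in one of the intervals
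\[
(0,2-\beta),\qquad \Big[2-\beta,\frac1\beta\Big),\qquad \operatorname{int}J^1,\qquad \Big(3-\beta-\frac1\beta,\,1\Big].
\]
On the first interval matching is known to hold \cite[Proposition 5.1]{BCK}, and we recall the reason for $\al\notin\Q(\beta)$. The map $T_\al$ has only two branches, and points at distance at least $1/\beta$ lie on different branches. So by induction
\[
T_\al^n(1^-)-T_\al^n(0^+)=\ell_1+\dots+\ell_{d-n},\qquad 0\le n\le d,
\]
and this is $0$ for $n=d$. Thus $\Delta_\beta=0$ on the first interval. By Proposition \ref{prop:renorm}, the same is true on the third.

On the second interval $\Delta_\beta<1$ by Proposition \ref{prop:upper}. The fourth interval is the image of the second under $\al\mapsto3-\beta-\al$, so $\Delta_\beta<1$ there by \eqref{eq:symmetry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:multinacci} (ii)]
By Proposition \ref{prop:upper}, each point of $[0,1]$ has a neighbourhood in which $A_\beta$ has dimension less than one. Finitely many of these neighbourhoods cover $[0,1]$, and $A_\beta$ is periodic.
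\end{proof}

\end{document}
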